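\documentclass[aps,pra,reprint,notitlepage,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bbm,times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ca}{\mathcal{C}_{\alpha}}
\newcommand{\Cb}{\mathcal{C}_{\beta}}

\begin{document}

\title{Rigidity of the unitary equivalence between the Green's function
and Schr\"odinger approaches for quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Andrade and Severini [Phys. Rev. A \textbf{98}, 062107 (2018)] showed
that, for star graphs, the Green's function (GF) approach and the
Schr\"odinger approach give quantum evolution maps with the same secular
determinant, and they claimed that the two maps are unitarily similar.
The claim holds for every closed graph.
However, it does not tell us which other maps have that determinant, nor
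how much of the Schr\"odinger problem is retained by a GF.
In this work, both questions are answered for simple graphs with at
least five vertices, rationally independent lengths, and no identically
vanishing scattering amplitude.
The amplitudes may depend on the energy and break time-reversal
symmetry.
We prove that the GF at a single pair of points fixes the secular
determinant.
Two graphs have the same secular determinant if and only if they differ
by a gauge transformation, time reversal, and partial time reversals at
cut vertices whose coupling has rank one.
Thus, for a closed graph without cut vertices, the Schr\"odinger map and
the GF map are the only evolution maps with that determinant, up to
phases and a relabeling of the bonds.
We also find exactly when their similarity can be made energy
independent.
\end{abstract}

\maketitle

Quantum graphs are among the few wave systems in which a complicated
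topology can be treated exactly, and they serve as models for quantum
chaos, transport, and microwave networks \cite{KoSm,BK,Kurasov}.
They can be solved by matching plane waves at the vertices, which is the
scattering Schr\"odinger approach (SSA), or by summing over scattering
paths to get the Green's function (GF), which is the GF approach (GFA)
\cite{Schmidt,Review}.
Andrade and Severini \cite{AS} expressed the GFA through the adjacency
matrix and extracted from it a quantum evolution map.
For the star graph on $n$ vertices, they proved that this map has the
same eigenvalues as the map of the SSA.
Their main claim, checked for $n\le5$, is that the two maps are
unitarily similar.
Closed expressions for the GF of general graphs were later given by
Lawrie, Gnutzmann, and Tanner \cite{LGT}.

These works go from the graph to its GF.
A full equivalence also needs the way back, and this is known only in
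part.
For rationally independent lengths, Gutkin and Smilansky \cite{GS}
recovered the connectivity and the lengths from the spectrum (see also
Ref. \cite{KN}).
They also obtained the transition probabilities when the vertex matrices
are symmetric, and information on the magnetic phases when they are
real.
Isospectral $\delta$ and $\delta'$ couplings on a fixed graph were
analyzed in Ref. \cite{EKK}.
The closest result to ours is due to Kostrykin and Schrader
\cite{KS06}.
They proved that the full scattering matrix of an open graph determines
the boundary conditions (BCs), up to a gauge, for \textit{almost all}
BCs.
Their generic set leaves out even the Kirchhoff BC (see the recent
account in Ref. \cite{Kaplun}).

In this paper, we first prove the claim of Ref. \cite{AS} for all closed
graphs, which is elementary, and find when the similarity can be chosen
independent of the energy.
We then prove a converse, which is our main result.
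In the class of graphs considered in Ref. \cite{GS}, a single scalar GF
determines the secular determinant, and we find \textit{all} the graphs
that share it.
No symmetry is assumed, and no unspecified set of BCs is discarded.

Let $\Gamma(V,E)$ be a finite, simple, connected metric graph with
$l\ge2$ edges of lengths $\ell_e$.
It is \textit{open} if finitely many semi-infinite leads are attached to
its vertices, and \textit{closed} if there are none.
On edges and leads the wave function obeys $-\psi''=k^2\psi$.
A self-adjoint BC $\mathcal{A}_j\Psi(j)+\mathcal{B}_j\Psi'(j)=0$ at the
vertex $j$ gives the scattering matrix \cite{KS99}
\begin{equation}
  \label{eq:sigma}
  \sigma_j(k)=-(\mathcal{A}_j+ik\mathcal{B}_j)^{-1}
  (\mathcal{A}_j-ik\mathcal{B}_j).
\end{equation}
More generally, we allow any $\sigma_j(k)$ that is unitary for real $k$
and has entries in the field $\F=\mathbb{C}(k)$ of rational functions.
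Magnetic potentials are absorbed into the phases of these entries.
The amplitude for scattering at $j$ from the edge $f$ into the edge $e$
is $\sigma_j^{ef}$.
For $e\ne f$ the vertex is determined by the two edges, and we omit it.

Throughout, the vertices are \textit{properly connecting} \cite{GS}: no
entry of any $\sigma_j$ vanishes identically in $k$.
This includes the Kirchhoff BC at degrees other than two, all $\delta$
couplings of nonzero strength, and every BC at degree one.

A \textit{bond} $b=(j,e)$ is the edge $e$ directed away from $j$, and
$\bar b$ is the reversed bond.
On the $2l$ bonds we define three matrices.
The first is $\sigma=\bigoplus_j\sigma_j$, with the rows and columns of
the leads removed.
The second is the permutation $J$ that exchanges $b$ and $\bar b$.
The third is the diagonal matrix $D$ with $z_e=e^{ik\ell_e}$ on both
bonds of $e$.
With $S=\sigma J$, the evolution map of the SSA is $U^S=SD$.

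In the GFA, the family $p_b$ collects the paths that start along $b$ and
end in the exit lead \cite{AS}.
Splitting off the first step gives
\begin{equation}
  \label{eq:families}
  \mathbf{p}=U^G\mathbf{p}+D\mathbf{c},\qquad U^G=DS^T,
\end{equation}
where $c_b$ is the amplitude from $b$ into the exit lead.
For symmetric $\sigma$ we have $U^G=J(DS)J$, which is the product $DS$
of Ref. \cite{AS} with the bonds relabeled.
In general $U^G=(U^S)^T$, so both approaches have the secular
determinant
\begin{equation}
  \zeta(k)=\det(\id-\sigma JD).
\end{equation}
We write $P$ for the same determinant when the $z_e$ are independent
variables.
It is a polynomial over $\F$, of degree at most two in each $z_e$, with
$P(0)=1$.

\textit{Time reversal} is the operation $\sigma\to\sigma^T$.
A \textit{gauge transformation} is
\begin{equation}
  \label{eq:gauge}
  \sigma\to\Lambda\sigma J\Lambda^{-1}J,\qquad
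  U^S\to\Lambda U^S\Lambda^{-1},
\end{equation}
with $\Lambda$ diagonal and invertible over $\F$.
Both preserve $P$.
A gauge transformation between closed graphs can always be taken
unitary.
Indeed, if $S$ and $\Lambda S\Lambda^{-1}$ are unitary, then
$\Lambda^\dagger\Lambda$ commutes with $S$.
By connectivity it is a scalar, and we divide $\Lambda$ by one of its
entries.

\begin{theorem}
  \label{thm:similar}
  For every closed graph and real $k$, the maps $U^S(k)$ and $U^G(k)$
  are unitarily similar.
  Suppose also that the BCs are self-adjoint and the lengths are
  distinct.
  Then the similarity can be chosen independent of $k$ if and only if
  $\sigma$ is independent of $k$ and $\sigma^T$ is a gauge transform of
  $\sigma$.
\end{theorem}
\begin{proof}
A unitary matrix and its transpose have the same eigenvalues and are
unitarily diagonalizable, which proves the first statement.

Let $WSD=DS^TW$ with $W$ constant and unitary, and let $\Pi_e$ project
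on the two bonds of $e$.
Distinct exponentials are linearly independent over $\F$, so
$WS\Pi_e=\Pi_eS^TW$.
Summing over $e$, we can define a unitary $\Lambda(k)$ by
$J\Lambda=WS=S^TW$.
It commutes with every $\Pi_e$, and
\begin{equation}
  \label{eq:intertwine}
  \Lambda\sigma=\sigma^TJ\Lambda J.
\end{equation}
Let $e\ne f$ meet at $j$.
Multiplying Eq. \eqref{eq:intertwine} by $\Pi_e$ on the left and $\Pi_f$
on the right shows that the bond $(j,e)$ is an eigenvector of $\Lambda$.
By unitarity, so is the other bond of $e$.
Thus $\Lambda$ is diagonal and $\sigma^T$ is a gauge transform of
$\sigma$.

The definition of $\Lambda$ also gives
$\sigma=W^\dagger J\Lambda J=(W^\dagger)^T\Lambda$.
Hence $\Delta=\sigma(k_0)^{-1}\sigma(k)$ is diagonal and commutes with
$J$.
The matrices \eqref{eq:sigma} have eigenvectors independent of $k$, with
eigenvalues $-1$ or $(k-i\mu)/(k+i\mu)$, $\mu$ real \cite{BK}.
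So $\Delta$ commutes with $\sigma(k_0)$ too, and by connectivity it is a
scalar.
A vertex of degree at least two has two different eigenvalues, whose
ratio must then be constant.
This happens only for the pair $\pm1$, and therefore $\Delta=\id$.

Conversely, if $\sigma$ is constant and gauge equivalent to $\sigma^T$,
then Eq. \eqref{eq:intertwine} holds with a constant diagonal unitary
$\Lambda$, and we take $W=J\Lambda S^\dagger$.
\end{proof}

We turn to the information contained in the GF itself.
For points $x_i$ and $x_f$ on leads, Eq. \eqref{eq:families} gives
\begin{align}
  G&=\frac{m}{i\hbar^2k}\,T\,e^{ik(x_i+x_f)},\nonumber\\
  T&=t_0+\mathbf{s}^T(\id-U^G)^{-1}D\mathbf{c}.
  \label{eq:T}
\end{align}
Here $s_b$ is the amplitude from the entrance lead into $b$, and $t_0$
is the direct amplitude between the leads.
If the two leads coincide, the free GF is added to $G$.
By \textit{a GF of} $\Gamma$ we mean the function
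$k\mapsto G(x_f,x_i;k)$ at one fixed pair of points, in either of two
situations:
(i) both points are on leads; or
(ii) the graph is closed with self-adjoint BCs, the points are inside
edges, and $G$ is not identically zero.

Let $\mathcal{E}$ be the ring of finite sums
$\sum_\lambda R_\lambda(k)e^{ik\lambda}$, with $\lambda$ real and
$R_\lambda\in\F$.
In both situations $G=N/\zeta$ with $N\in\mathcal{E}$, by
Eq. \eqref{eq:T} and its counterpart for closed graphs \cite{LGT}.
We must show that no factor of $\zeta$ cancels in this quotient.

For a subgraph $H$, let $P_H$ be obtained from $P$ by setting $z_e=0$
for $e\notin H$.
It is the secular polynomial of $H$, formed with the corresponding
submatrices of the $\sigma_j$.
For one edge $e=\{i,j\}$ and for two edges $e,f$, we find
\begin{align}
  P_{e}&=1-a_ez_e^2,\qquad a_e=\sigma_i^{ee}\sigma_j^{ee}\ne0,
  \label{eq:one}\\
  P_{ef}&=(1-a_ez_e^2)(1-a_fz_f^2)-a_{ef}z_e^2z_f^2.
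  \label{eq:two}
\end{align}
If $e$ and $f$ are disjoint, $a_{ef}=0$.
If they are adjacent, $a_{ef}=\sigma^{ef}\sigma^{fe}r_er_f\ne0$, where
$r_e$ and $r_f$ are the reflection amplitudes at their far ends.
From now on, a prime refers to a second graph $\Gamma'$.

\begin{theorem}
  \label{thm:GF}
  Let each of $\Gamma$ and $\Gamma'$ have rationally independent
  lengths.
  If a GF of $\Gamma$ equals a GF of $\Gamma'$, then $\zeta=\zeta'$.
  The same holds for closed graphs with self-adjoint BCs whose spectra
  agree, with multiplicities, apart from finitely many eigenvalues.
\end{theorem}
\begin{proof}
Put $z_e=t_e^s$ with an integer $s\ge1$.
We first show that $P$ is irreducible as a polynomial in the $t_e$.
For adjacent edges,
\begin{equation*}
  P_{ef}=(1-a_ft_f^{2s})
  -t_e^{2s}\left[a_e(1-a_ft_f^{2s})+a_{ef}t_f^{2s}\right].
\end{equation*}
The first term has simple roots in $t_f$, and the bracket vanishes at
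none of them.
So $P_{ef}$ is irreducible by Eisenstein's criterion.
If $P$ is a product of two factors, one of them therefore has the full
degree $2s$ in both $t_e$ and $t_f$, and the other depends on neither.
By connectivity, one factor depends on no variable at all.

Any finitely many elements of $\mathcal{E}$ are Laurent polynomials over
$\F$ in algebraically independent exponentials, which can be chosen to
include the $e^{ik\ell_e/s}$ for some $s$.
Laurent polynomials factor uniquely, so $\zeta$ is a prime element of
$\mathcal{E}$.

Next we show that $\zeta$ does not divide $N$, i.e., that
$G\notin\mathcal{E}$.
In situation (i), $T=Q/P$ with
\begin{equation*}
  Q=\det\begin{pmatrix}\id-DS^T&-D\mathbf{c}\\
  \mathbf{s}^T&t_0\end{pmatrix}.
\end{equation*}
In each $z_e$ the degree of $Q$ is at most two and that of $P$ is
exactly two.
Since $P(0)=1$, divisibility would make $T$ independent of the $z_e$.
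But a shortest path between the two leads is the only contribution to
its monomial in the expansion of $T$, and its amplitude is nonzero.
If the leads start at the same vertex, we use instead the path that goes
along one edge and back.

In situation (ii), $G\in\mathcal{E}$ would have finitely many poles.
By the eigenfunction expansion it would be a nonzero rational function
of $k^2$.
As $k\to i\infty$, the sum over paths shows that $kG$ has a nonzero
finite limit if $x_i=x_f$, and decays exponentially otherwise.
Neither is possible for such a function.

Now $G=G'$ means $N\zeta'=N'\zeta$, so $\zeta$ and $\zeta'$ divide each
other.
Hence $\zeta'=R(k)e^{ik\lambda}\zeta$ with $R\in\F$.
The term of lowest exponent is $1$ in both determinants, and thus
$\zeta'=\zeta$.

For the last statement, recall that outside a finite set of $k$ the
multiplicity of the eigenvalue $k^2$ is $\dim\ker(\id-U^S)$
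\cite{BK}.
There are finitely many negative eigenvalues, so $\zeta$ has finitely
many nonreal zeros.
At large real $|k|$ the eigenphases of $U^S$ have positive derivatives,
because $d\sigma/dk\to0$.
There the order of a zero equals the multiplicity.
So $\zeta'/\zeta$ has finitely many zeros and poles, and Hadamard's
factorization gives $\zeta'=R(k)e^{ik\lambda}\zeta$.
Comparing exponents shows that $\lambda$ is real, and we conclude as
before.
\end{proof}

The irreducibility of $P$ for the Kirchhoff BC is a theorem of Kurasov
and Sarnak, which also treats loops and multiple edges (see
Ref. \cite{Kurasov}).

One more operation preserves the secular determinant.
Suppose that the edges split into two nonempty subgraphs $E_1$ and $E_2$
with a single common vertex $j$.
We call this a \textit{rank-one junction} if both blocks of $\sigma_j$
that couple $E_1$ and $E_2$ have rank one over $\F$.
The \textit{partial reversal} of $E_2$ changes $\sigma_j$ according to
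\begin{equation}
  \label{eq:ct}
  \begin{pmatrix}X&u_1v_1^T\\ v_2u_2^T&Y\end{pmatrix}
  \to
  \begin{pmatrix}X&u_1v_2^T\\ v_1u_2^T&Y^T\end{pmatrix},
\end{equation}
and transposes the matrices at all the other vertices of $E_2$.
It is modeled on an operation of Al Ahmadieh \cite{Ahmadieh} for general
matrices.
Our main result says that there is nothing else.

\begin{theorem}
  \label{thm:main}
  Let each of $\Gamma$ and $\Gamma'$ have rationally independent
  lengths, and let $\Gamma$ have at least five vertices.
  Then $\zeta=\zeta'$ if and only if, leads aside, $\Gamma$ and
  $\Gamma'$ are the same metric graph and $\sigma'$ is obtained from
  $\sigma$ by partial reversals, possibly time reversal, and a gauge
  transformation.
  In particular, this is so whenever the two graphs have one GF in
  common.
\end{theorem}

The difficulty is that both directions of an edge carry the same
variable, so $P$ contains only sums of the amplitudes of different
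orbits.
The next three lemmas separate these sums.
In them, $\sigma$ and $\sigma'$ are defined on the same graph and
satisfy
\begin{equation}
  \label{eq:hyp}
  P=P',\qquad \sigma_{bb}=\sigma'_{bb}\ \text{ for all bonds } b.
\end{equation}
Their vertex matrices have nonzero entries in an \textit{arbitrary}
field, and unitarity is not used.

If $H$ is the union of edge-disjoint subgraphs $H_1$ and $H_2$, the
Schur complement formula gives
\begin{align}
  P_H[\sigma]&=P_{H_2}[\sigma]\,P_{H_1}[\tau],\nonumber\\
  \tau&=\sigma_{11}+\sigma_{12}JD(\id-\sigma_{22}JD)^{-1}\sigma_{21},
  \label{eq:schur}
\end{align}
where $1$ and $2$ label the bonds of $H_1$ and $H_2$.
Suppose that each component of $H_2$ meets $H_1$ in one vertex.
Then $\tau=\bigoplus_j\tau_j$ consists of effective vertex matrices.
Each $\tau_j$ depends only on the variables of the component attached at
$j$, and its entries reduce to those of $\sigma_j$ when these variables
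vanish.

For adjacent edges define
\begin{equation}
  \alpha_{ef}=\frac{{\sigma'}^{ef}}{\sigma^{ef}},\qquad
  \beta_{ef}=\frac{{\sigma'}^{ef}}{\sigma^{fe}}.
\end{equation}
Equations \eqref{eq:two} and \eqref{eq:hyp} imply
$\alpha_{ef}\alpha_{fe}=\beta_{ef}\beta_{fe}=1$.
For a cyclic sequence $w=(e_1,\ldots,e_s)$ of successively adjacent
edges, let $\alpha(w)=\alpha_{e_1e_2}\cdots\alpha_{e_se_1}$, and
likewise for $\beta$.
Reversing $w$ inverts both numbers.
Comparing cyclic products in this way is a standard device in the study
of principal minors \cite{ES,Loewy}.

We use two kinds of sequences: the cycles of $\Gamma$, and the
\textit{forks}, which are triples of distinct edges at one vertex.
A \textit{fork of the cycle} $C$ has two of its edges in $C$.
Its third edge is either a \textit{chord}, with both ends on $C$, or
\textit{pendant}, with its outer end off $C$.

\begin{lemma}
  \label{lem:cycle}
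  Take a cycle $C$ and a set, possibly empty, of its forks whose third
  edges are pendant and have distinct outer ends.
  Then $\alpha=1$ on $C$ and on all these forks, or $\beta=1$ on $C$ and
  on all these forks.
\end{lemma}
\begin{proof}
Apply Eq. \eqref{eq:schur} with $H_1=C$ and with the pendant edges as
$H_2$.
For consecutive edges $e,f$ of $C$ that meet at $j$,
\begin{equation}
  \label{eq:tau}
  \tau^{ef}=\sigma^{ef}
  \Big(1+\sum_g\frac{\sigma^{eg}\sigma^{gf}}{\sigma^{ef}}\,r_gz_g^2
  +\cdots\Big),
\end{equation}
where $g$ runs over the chosen pendant edges at $j$.
Let $\Phi_\pm$ be the products of the $\tau^{ef}$ around $C$ in the two
directions.
The coefficient of $\prod_{e\in C}z_e$ in $P_C[\tau]$ is
$-(\Phi_++\Phi_-)$, so this sum is the same for $\sigma$ and $\sigma'$.

Now take $H_1=\{e,f\}$ and keep only the pendant edges at $j$.
By Eq. \eqref{eq:two}, $\tau^{ef}\tau^{fe}$ is the same for $\sigma$ and
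$\sigma'$.
Hence so is $\Phi_+\Phi_-$.
It follows that $\Phi'_+=\Phi_+$ or $\Phi'_+=\Phi_-$, as rational
functions of all the $z_g$.
By Eq. \eqref{eq:tau}, the constant terms and the terms in $z_g^2$ give
the statement for $\alpha$ in the first case and for $\beta$ in the
second.
\end{proof}

The choice between $\alpha$ and $\beta$ could still change from one
cycle to another.
We show that it cannot do so in a \textit{2-connected} graph, i.e., one
with at least three vertices and no cut vertex \cite{Diestel}.
The argument uses the notion of a linear class of cycles
\cite{Tutte,Zaslavsky}.

\begin{lemma}
  \label{lem:block}
  If the graph is 2-connected, then $\sigma'=\Lambda\sigma\Lambda^{-1}$
  or $\sigma'=\Lambda\sigma^T\Lambda^{-1}$, where $\Lambda$ is diagonal
  and commutes with $J$.
\end{lemma}
\begin{proof}
Let $\Ca$ be the class of cycles $C$ such that $\alpha=1$ on $C$ and on
all forks of $C$.
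Define $\Cb$ in the same way.

A \textit{theta} is formed by three internally disjoint paths
$\pi_1,\pi_2,\pi_3$ between two vertices.
It has three cycles $C_{12},C_{23},C_{31}$, and two forks $w,\tilde w$
at its branch vertices, which are forks of all three cycles.
With suitable orientations, the factors along the paths cancel and
\begin{equation}
  \label{eq:theta}
  \alpha(C_{12})\alpha(C_{23})\alpha(C_{31})
  =\alpha(w)\alpha(\tilde w).
\end{equation}
For four edges at one vertex we also have
\begin{equation}
  \label{eq:tetra}
  \alpha(e_1,e_2,g)\alpha(e_2,e_3,g)\alpha(e_3,e_1,g)
  =\alpha(e_1,e_2,e_3).
\end{equation}
Consequently, \textit{if two cycles of a theta are in $\Ca$, so is the
third}.
Indeed, Eq. \eqref{eq:theta} takes care of the third cycle, and
Eq. \eqref{eq:tetra} of its forks at the branch vertices.
Each of its other forks is a fork of one of the first two cycles.
We call this the theta rule.
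The same identities and the same rule hold for $\beta$.

\textit{(a) Every cycle is in $\Ca$ or in $\Cb$.}
Let $C$ be a shortest cycle in neither class.
Among $C$ and its forks there are $w$ and $\tilde w$ with
$\alpha(w)\ne1$ and $\beta(\tilde w)\ne1$.
A chord splits $C$ into two shorter cycles, which by the theta rule
cannot be in the same class.
So one is in $\Ca$ and the other in $\Cb$, and $\alpha=\beta=1$ on the
forks at both ends of the chord.
Hence neither $w$ nor $\tilde w$ involves a chord.

By Lemma \ref{lem:cycle}, only one possibility remains: $w$ and
$\tilde w$ are different forks whose pendant edges have the same outer
end.
These two edges form a path $\pi_3$ between different vertices of $C$,
and we get a theta with $C=C_{12}$.
Lemma \ref{lem:cycle}, applied to $C$ with one fork at a time, gives
\begin{equation*}
  \beta(C)=\beta(w)=1,\qquad \alpha(C)=\alpha(\tilde w)=1.
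\end{equation*}
By Eq. \eqref{eq:theta}, one of $C_{23},C_{31}$ has $\alpha\ne1$ and one
has $\beta\ne1$.
By Lemma \ref{lem:cycle} no cycle has both, so each of the two has
$\alpha\ne1$ or $\beta\ne1$.
Since the graph is simple, one arc of $C$, say $\pi_1$, has at least two
edges.
Then $w$ and $\tilde w$ are forks of $C_{23}$ with pendant third edges.
Applying Lemma \ref{lem:cycle} to each in turn gives
$\beta(C_{23})=\alpha(C_{23})=1$, a contradiction.

\textit{(b) One class contains all cycles.}
Suppose that some cycle $C$ is not in $\Cb$, so that $C\in\Ca$.
An \textit{ear} of $C$ is a path between two distinct vertices of $C$
that shares no other vertex and no edge with $C$.
It forms a theta with $C$.
The two new cycles cannot both be in $\Cb$.
So one is in $\Ca$, and then both are.
Thus $\Ca$ contains every cycle made of one arc and one ear of $C$.

Let $\tilde C\ne C$ be any cycle.
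Suppose first that it meets $C$ in at most one vertex.
By 2-connectivity there are two disjoint paths from $\tilde C$ to $C$,
one of them trivial if there is a common vertex.
Joined by an arc of $C$, they form an ear of $\tilde C$.
Each of the two new cycles of this theta consists of one arc and one ear
of $C$.
Hence $\tilde C\in\Ca$.

Otherwise, the edges of $\tilde C$ outside $C$ form $q\ge1$ ears of $C$,
and we use induction on $q$.
The case $q=1$ is done.
For $q\ge2$, choose an arc $\delta$ of $C$ that is an ear of $\tilde C$.
Its ends divide $\tilde C$ into two paths.
If one of them were contained in $C$, it would form $C$ together with
$\delta$, and the other would be a single ear, giving $q=1$.
So each path contains between $1$ and $q-1$ of the ears.
Both new cycles are in $\Ca$ by induction, and then so is $\tilde C$.

\textit{(c) Conclusion.}
Suppose that all cycles are in $\Ca$.
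In a 2-connected graph any two edges lie on a common cycle, so
$\alpha=1$ on every fork.
Therefore $\alpha_{ef}=\lambda_{(j,e)}/\lambda_{(j,f)}$ at each vertex
$j$, with one free factor per vertex.
We choose these factors so that $\lambda_b=\lambda_{\bar b}$ on a
spanning tree.
The equations $\alpha(C)=1$ then give $\lambda_b=\lambda_{\bar b}$ on
the remaining edges, and $\sigma'=\Lambda\sigma\Lambda^{-1}$.
For $\Cb$, replace $\sigma$ by $\sigma^T$.
\end{proof}

To deal with cut vertices, we introduce
\begin{equation}
  M=\sigma-D^{-1}J,\qquad P=\det(JD)\det M.
\end{equation}
The next lemma shows that the determinant of this matrix, together with
its diagonal, fixes all its principal minors.

\begin{lemma}
  \label{lem:minors}
  For any connected graph, Eq. \eqref{eq:hyp} implies that $M$ and $M'$
  have the same principal minors.
\end{lemma}
\begin{proof}
Fix a bond $b$ and let $B$ be the \textit{block} that contains it, i.e.,
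a maximal 2-connected subgraph or a bridge.
Each component of the rest of the graph meets $B$ in one vertex.
Eliminating these components by Eq. \eqref{eq:schur}, we get
$P_B[\tau]=P_B[\tau']$.
The entries of $\tau_j$ and $\tau'_j$ are nonzero rational functions of
the eliminated variables.

For an edge $e=\{i,j\}$ of $B$, Eq. \eqref{eq:one} gives
${\tau'_i}^{ee}/\tau_i^{ee}=\tau_j^{ee}/{\tau'_j}^{ee}$.
The two sides depend on disjoint sets of variables, so they equal their
value at $z=0$, which is $1$.
Thus $\tau$ and $\tau'$ satisfy Eq. \eqref{eq:hyp} on $B$, over the
larger field.
If $B$ is a bridge, this means $\tau'=\tau$.
Otherwise Lemma \ref{lem:block} gives $\tau'=\Lambda\tau\Lambda^{-1}$ or
$\tau'=\Lambda\tau^T\Lambda^{-1}$.

Now add a new variable $y_b$ to both $\sigma_{bb}$ and $\sigma'_{bb}$.
Its only effect in Eq. \eqref{eq:schur} is to add $y_b$ to $\tau_{bb}$
and $\tau'_{bb}$.
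This preserves the relation between $\tau$ and $\tau'$, so
Eq. \eqref{eq:hyp} still holds, over the field extended by $y_b$.
Repeating the argument for each bond, we arrive at
\begin{equation*}
  \det[M+\mathrm{diag}(y_b)]=\det[M'+\mathrm{diag}(y_b)].
\end{equation*}
The coefficients of the monomials in the $y_b$ are the principal minors.
\end{proof}

This allows us to use a recent result of matrix theory, which completes
those of Refs. \cite{ES,Loewy}.
A square matrix $A$ is \textit{irreducible} if the directed graph of its
nonzero entries is strongly connected.
A \textit{cut} of $A$ is a set $I$ of indices such that $I$ and its
complement $I^c$ have at least two elements each, and both $A[I,I^c]$
and $A[I^c,I]$ have rank one.
The \textit{cut transpose} is the operation \eqref{eq:ct}, applied to
the whole matrix with $X=A[I,I]$.

\begin{theorem}[Chatterjee, Ghosh, Gurjar, and Raj \cite{CGGR}]
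  \label{thm:CGGR}
  Two irreducible matrices $A$ and $A'$ of the same order over any field
  have the same principal minors if and only if a finite sequence of cut
  transposes takes $A$ to a matrix that is diagonally similar to $A'$ or
  to its transpose.
\end{theorem}

A different choice of the vectors in Eq. \eqref{eq:ct} changes the
result by a diagonal similarity.
Moreover, conjugating by $\Lambda_1\oplus\Lambda_2$ before a cut
transpose amounts to conjugating by $\Lambda_1\oplus\Lambda_2^{-1}$
after it.
So we may choose the vectors freely and postpone all similarities to the
end.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The matrix $M$ is irreducible, and a partial reversal is its cut
transpose along the bonds of $E_1$.
So all three operations preserve $P$.

Conversely, let $\zeta=\zeta'$.
By rational independence, different monomials of $P$ give different
exponents in $\zeta$.
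By Eq. \eqref{eq:one}, each $2\ell_e$ occurs as an exponent, and so does
each $2\ell'_f$.
Therefore $2\boldsymbol{\ell}=K\boldsymbol{\ell}'$ and
$2\boldsymbol{\ell}'=K'\boldsymbol{\ell}$, where the matrices $K$ and
$K'$ have entries in $\{0,1,2\}$.
Independence gives $KK'=4\id$ and $K'K=4\id$.
A nonnegative matrix with a nonnegative inverse has one nonzero entry in
each row and column, so $K/2$ is a permutation.
We identify edges of equal length and obtain $P=P'$.

By Eq. \eqref{eq:two}, two edges are adjacent in $\Gamma$ exactly when
they are adjacent in $\Gamma'$.
Whitney's theorem \cite{Whitney} states that such a bijection between
the edges of two connected simple graphs, one of which has at least five
vertices, is induced by an isomorphism.
So the metric graphs coincide.
Since $a_e=a'_e$, a gauge transformation of $\sigma'$ makes its diagonal
equal to that of $\sigma$.
Lemma \ref{lem:minors} and Theorem \ref{thm:CGGR}, over the field
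$\F(z)$, now relate $M$ to $M'$ by cut transposes.

It remains to identify the cuts $I$ of $M$.
Call an edge \textit{split} if exactly one of its bonds is in $I$.
Two split edges $e,f$ would give a $2\times2$ minor of $M[I,I^c]$
containing the term $\pm1/(z_ez_f)$, which contradicts rank one.

If no edge is split, $I$ and $I^c$ are the bonds of subgraphs $E_1$ and
$E_2$.
Each common vertex contributes a nonzero direct summand to $M[I,I^c]$.
Hence there is just one, it is a rank-one junction, and the cut
transpose is a partial reversal.

Finally, let only $e$ be split, with $b\in I$ and $\bar b\in I^c$.
The $2\times2$ minors that contain $1/z_e$ must vanish, which forces
$\sigma[I\setminus\{b\},I^c\setminus\{\bar b\}]=0$.
These two nonempty sets are thus the bonds of two vertex-disjoint
subgraphs, and $e$ is a bridge between them.
The bond $b$ starts in the first subgraph.
Otherwise row $b$ and column $\bar b$ of $M[I,I^c]$ would both have
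further nonzero entries, and the rank would be two.
So $-1/z_e$ is the only nonzero entry of each off-diagonal block, and
the cut transpose transposes the vertex matrices beyond the bridge.
This is the partial reversal of the subgraph formed by $e$ and all that
lies beyond it.

Each step therefore produces a matrix $\tilde\sigma-D^{-1}J$ of the same
form, with nonzero amplitudes in $\F$.
In the final diagonal similarity, the entries $-1/z_e$ force
$\lambda_b=\lambda_{\bar b}$.
The other entries show that all ratios of the $\lambda_b$ belong to
$\F$.
So this similarity is a gauge transformation.
The last statement follows from Theorem \ref{thm:GF}.
\end{proof}

In terms of the evolution maps, we obtain the following converse of
Theorem \ref{thm:similar}.

\begin{corollary}
  \label{cor:maps}
  Let $\Gamma$ and $\Gamma'$ be closed graphs as in Theorem
  \ref{thm:main}, with the same secular determinant or a common GF.
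  Then $U^S_{\Gamma'}(k)$ and $U^G_\Gamma(k)$ are unitarily similar for
  every real $k$.
  If $\Gamma$ has no rank-one junction, in particular if it is
  2-connected, there is a diagonal unitary $\Lambda(k)$ such that
  \begin{equation}
    \label{eq:dichotomy}
    U^S_{\Gamma'}=\Lambda U^S_\Gamma\Lambda^\dagger
    \quad\text{or}\quad
    U^S_{\Gamma'}=\Lambda JU^G_\Gamma J\Lambda^\dagger.
  \end{equation}
  If $\sigma$ is symmetric, the first alternative holds for any
  topology.
\end{corollary}
\begin{proof}
We have $\det(\id-\mu U^S)=P(\mu z)$ and $P=P'$, so all the maps have
the same characteristic polynomial.
Without a rank-one junction, $\sigma'$ is a gauge transform of $\sigma$
or of $\sigma^T$, and the gauge can be taken unitary.
In the second case we use $\sigma^TJD=D^\dagger JU^G_\Gamma JD$ and
absorb $D^\dagger$ into $\Lambda$.
A symmetric $\sigma$ is unchanged by time reversal, and also by partial
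reversals if we choose $u_1=u_2$ and $v_1=v_2$.
\end{proof}

So, in the absence of rank-one junctions, the two maps compared in
Ref. \cite{AS} exhaust all the possibilities.
The corollary also applies to the reflection amplitude $T$ of a graph
with a single lead.
If we cut the lead to a length $\ell_0$ and impose the Neumann BC at its
end, Eq. \eqref{eq:schur} gives the secular polynomial $P(1-z_0^2T)$.
Thus $T$ determines the secular determinant of this closed graph, which
includes the coupling to the lead.

Rational independence consists of infinitely many conditions.
Kostrykin and Schrader expected that finitely many would be enough for
their reconstruction of the graph \cite{KS06}.
In our setting this can be proved, so the admissible lengths contain an
open dense set and may even be integers.

\begin{corollary}
  Let $\Gamma$ and $\Gamma'$ have at most $L$ edges each, and let
  $\Gamma$ have at least five vertices.
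  Suppose that neither set of lengths satisfies a nontrivial relation
  $\sum_en_e\ell_e=0$ with integers $|n_e|\le(8L)^L$.
  If $\zeta=\zeta'$, or if the graphs are open and $T=T'$, then they are
  related as in Theorem \ref{thm:main}.
\end{corollary}
\begin{proof}
Consider all linear relations with coefficients in $\{0,\pm1,\pm2\}$
satisfied by the vector $(\boldsymbol{\ell},\boldsymbol{\ell}')$, and
let $\mathcal{V}$ be their space of solutions.
The exponents in $\zeta-\zeta'$, or in $Q\zeta'-Q'\zeta$, are
combinations of the lengths with coefficients in $\{0,1,2\}$.
Exponents that agree at $(\boldsymbol{\ell},\boldsymbol{\ell}')$ agree
on all of $\mathcal{V}$.
So the assumed identity holds at every point of $\mathcal{V}$.

The projections of $\mathcal{V}$ onto the lengths of each graph are
surjective.
Otherwise, the span of the relations would contain a nonzero vector that
involves only one of the graphs.
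Choose such a vector with minimal support, and choose a basis of
$r\le2L$ relations.
By Cramer's rule, the vector is proportional to one whose entries are,
up to sign, $r\times r$ minors of this basis.
By Hadamard's inequality these integers are at most
$(2\sqrt r)^r\le(8L)^L$ in modulus, contrary to the hypothesis.

Hence almost every point of $\mathcal{V}$ near
$(\boldsymbol{\ell},\boldsymbol{\ell}')$ gives rationally independent
lengths on each graph, and Theorem \ref{thm:main} applies there.
It provides an isomorphism that preserves the lengths and relates
$\sigma$ to $\sigma'$.
There are finitely many isomorphisms, and each preserves the lengths on
a linear subspace of $\mathcal{V}$.
One of those provided must therefore preserve them on all of
$\mathcal{V}$.
\end{proof}

Let us illustrate the results with two examples.
First, take a graph with rationally independent lengths and fixed
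Kirchhoff or $\delta$ couplings, placed in a magnetic field.
Its transmission amplitudes are
$\sigma^{ef}=t_je^{i(\phi_{je}-\phi_{jf})}$.
Every cut vertex is then a rank-one junction, and a partial reversal
inverts the fluxes in $E_2$.
Combining such reversals, we can invert the fluxes in any one block.
By Lemma \ref{lem:block}, nothing else is possible.
So two magnetic fields give the same spectrum if and only if their
fluxes agree modulo $2\pi$, up to \textit{one sign for each block}.
In particular, partial reversals cannot be omitted from Theorem
\ref{thm:main}.

Second, the condition on the number of vertices cannot be dropped.
Take a triangle with the vertex matrices
\begin{equation*}
  \sigma_1=\sigma_2=\frac{1}{\sqrt2}
  \begin{pmatrix}1&i\\ i&1\end{pmatrix},\qquad
  \sigma_3=\frac{1}{\sqrt2}
  \begin{pmatrix}1&1\\ -1&1\end{pmatrix}.
\end{equation*}
The two orbits that go once around it cancel.
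Take also the star graph on four vertices, with reflection amplitude $1$
at the leaves.
At its center, put the orthogonal circulant matrix with first row
$\frac14(2,\,1+\sqrt5,\,1-\sqrt5)$.
For both graphs,
\begin{equation*}
  P=1-\frac12\sum_ez_e^2+\frac12\sum_{e<f}z_e^2z_f^2-z_1^2z_2^2z_3^2.
\end{equation*}
They are simple, properly connecting, and isospectral for every choice
of the three lengths.
Such pairs must also be excluded from the uniqueness theorem of
Ref. \cite{GS}, which admits arbitrary constant unitary vertex matrices.

In summary, the unitary similarity between the GFA and the SSA holds for
all closed graphs, and we have found when it is energy independent.
In the opposite direction, one GF determines the secular determinant.
That determinant fixes the metric graph and the evolution map, up to a
gauge, time reversal, and partial reversals at rank-one junctions.
The gauge may depend on $k$, so the classification concerns the
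evolution maps and does not assert that the matrices $\mathcal{A}_j$ and
$\mathcal{B}_j$ are unique.
Loops, multiple edges, identically vanishing amplitudes, and potentials
on the edges are not covered by our proofs.

\begin{thebibliography}{99}

\bibitem{KoSm}
T. Kottos and U. Smilansky, Ann. Phys. (N.Y.) \textbf{274}, 76 (1999).

\bibitem{BK}
G. Berkolaiko and P. Kuchment, \textit{Introduction to Quantum Graphs}
(American Mathematical Society, Providence, 2013).

\bibitem{Kurasov}
P. Kurasov, \textit{Spectral Geometry of Graphs}, Operator Theory:
Advances and Applications Vol. 293 (Birkh\"auser, Berlin, 2024).

\bibitem{Schmidt}
A. G. M. Schmidt, B. K. Cheng, and M. G. E. da Luz, J. Phys. A
\textbf{36}, L545 (2003).

\bibitem{Review}
F. M. Andrade, A. G. M. Schmidt, E. Vicentini, B. K. Cheng, and
M. G. E. da Luz, Phys. Rep. \textbf{647}, 1 (2016).

\bibitem{AS}
F. M. Andrade and S. Severini, Phys. Rev. A \textbf{98}, 062107 (2018).

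\bibitem{LGT}
T. Lawrie, S. Gnutzmann, and G. Tanner, \textit{Closed form expressions
for the Green's function of a quantum graph -- a scattering approach},
arXiv:2309.11251.

\bibitem{GS}
B. Gutkin and U. Smilansky, J. Phys. A \textbf{34}, 6061 (2001).

\bibitem{KN}
P. Kurasov and M. Nowaczyk, J. Phys. A \textbf{38}, 4901 (2005);
Opuscula Math. \textbf{30}, 295 (2010).

\bibitem{EKK}
Yu. Ershova, I. I. Karpenko, and A. V. Kiselev, \textit{Isospectrality
for graph Laplacians under the change of coupling at graph vertices:
necessary and sufficient conditions}, arXiv:1405.5016.

\bibitem{KS06}
V. Kostrykin and R. Schrader, \textit{The inverse scattering problem for
metric graphs and the traveling salesman problem},
arXiv:math-ph/0603010.

\bibitem{Kaplun}
A. Kaplun, \textit{Reconstruction of Kirchhoff graphs with commensurable
edge lengths from the boundary response and the eikonal algebra},
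arXiv:2612.40971.

\bibitem{KS99}
V. Kostrykin and R. Schrader, J. Phys. A \textbf{32}, 595 (1999).

\bibitem{Ahmadieh}
A. Al Ahmadieh, \textit{The fiber of the principal minor map}, preprint
(2023).

\bibitem{ES}
G. M. Engel and H. Schneider, Linear Algebra Appl. \textbf{29}, 131
(1980).

\bibitem{Loewy}
R. Loewy, Linear Algebra Appl. \textbf{78}, 23 (1986).

\bibitem{Diestel}
R. Diestel, \textit{Graph Theory}, 4th ed. (Springer, Heidelberg, 2010).

\bibitem{Tutte}
W. T. Tutte, Trans. Am. Math. Soc. \textbf{88}, 144 (1958).

\bibitem{Zaslavsky}
T. Zaslavsky, J. Combin. Theory Ser. B \textbf{47}, 32 (1989).

\bibitem{CGGR}
A. Chatterjee, S. Ghosh, R. Gurjar, and R. Raj, \textit{Characterizing
and testing principal minor equivalence of matrices}, arXiv:2410.01961,
Theorem 1.1.

\bibitem{Whitney}
H. Whitney, Am. J. Math. \textbf{54}, 150 (1932);
H. A. Jung, Math. Ann. \textbf{164}, 270 (1966).

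\end{thebibliography}

\end{document}
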